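\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\inte}{\mathrm{Int}}

\begin{document}

\title{Product measures and the weak Steinhaus property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54H11, 28C10}
\keywords{Haar-null sets, Polish groups, Steinhaus Theorem, product measures}

\begin{abstract}
We give a short proof of a theorem of P. Dodos: if $A$ is a universally measurable subset of an
uncountable Polish group and $A^{-1}A$ is meager, then the generic Borel probability measure
vanishes on all left translates of $A$. The proof rests on the observation that the square of
the generic measure vanishes on any given meager set of pairs.
\end{abstract}

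\maketitle


\section{Introduction}

This note simplifies the proof of P. Dodos' version of the Steinhaus Theorem for general Polish
groups \cite{Do}. In an abelian Polish group, J. P. R. Christensen \cite{Chr} showed that a
universally measurable set which is not Haar-null has a difference set containing a neighborhood
of the identity. Dodos' theorem needs no commutativity and assumes less about the size of the set;
it concludes that the difference set is non-meager.

We recall the relevant notions. Write $P(G)$ for the space of Borel probability measures on a
Polish group $G$. With a universally measurable set $A\subseteq G$ one associates the sets
\[ T_l(A)=\{\mu\in P(G): \mu(gA)=0 \text{ for all } g\in G\} \]
and
\[ T(A)=\{\mu\in P(G): \mu(gAh)=0 \text{ for all } g,h\in G\}. \]
One calls $A$ \textit{left Haar-null} when $T_l(A)$ is non-empty, and \textit{generically left
Haar-null} when $T_l(A)$ is co-meager. Using $T(A)$ instead gives the \textit{Haar-null} and the
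\textit{generically Haar-null} sets. The theorem reads as follows.
\medskip

\noindent \textbf{Theorem A} (Dodos \cite{Do})\textbf{.} \textit{If $A$ is a universally
measurable subset of an uncountable Polish group $G$ and $A^{-1}A$ is meager, then $T_l(A)$ is
co-meager in $P(G)$.}

\textit{Consequently, $A^{-1}A$ is non-meager for every analytic set $A\subseteq G$ which is not
generically left Haar-null, and so for every analytic set which is not left Haar-null.}
\medskip

The proof in \cite{Do} goes through the hyperspace of compact subsets of $G$. It shows that
$K^{-1}K\cap A^{-1}A\subseteq\{1\}$ for the generic compact set $K$, develops a principle that
transfers hereditary generic properties of compact sets to measures, and concludes by means of
the genericity of non-atomic measures and an argument with convolutions. For abelian groups,
T. Banakh, S. G{\l}\k{a}b, E. Jab{\l}o\'{n}ska and J. Swaczyna \cite[\S 16]{BGJS} recover this
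weak Steinhaus property, and extend it to other ideals, within their theory of generically
Haar-$\mathcal{I}$ sets. They apply the Kuratowski--Mycielski Theorem
\cite[Theorem 19.1]{Kechris} and carry genericity from the hyperspace to the function space
$C(2^\omega,G)$, and from there to $P(G)$. Thus both arguments first produce generic compact sets
and then have to convert them into generic measures. For further background see the survey
\cite{EN}.

The proof below uses no compact sets, and so needs no such conversion. It does not use
non-atomicity or convolutions either. The point is that all the squares $gA\times gA$ lie in the
\textit{single} meager set $\{(x,y):x^{-1}y\in A^{-1}A\}$, so it is enough to make this one set
$(\mu\times\mu)$-null. This holds for the generic $\mu$ because only $N$ of the $N^2$ pairs formed
from a list of $N$ points are diagonal (Proposition \ref{p1}).

Proposition \ref{p1} is a two-variable analogue of the fact that a meager set is null for the
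generic measure. That fact is due to L. Dubins and D. Freedman \cite[3.16]{DF} for compact metric
spaces; for Polish spaces see C. Caruvana and R. R. Kallman \cite[Theorem 10]{CK}. The device of
moving finitely many points so that their pairs avoid a nowhere dense set is the elementary step
behind the Kuratowski--Mycielski Theorem, and it also appears in \cite{Do}. None of these results
is assumed here.

\subsection{Preliminaries} Let $X$ be a Polish space. The space $P(X)$ carries the weak* topology,
in which it is Polish. Measures are identified with their completions. For $N\geq 1$ and
$x=(x_1,\dots,x_N)\in X^N$, repetitions being allowed, put
\[ \mu_x=\frac{1}{N}\sum_{i=1}^N \delta_{x_i}. \]
By the definition of the weak* topology, the map $x\mapsto\mu_x$ is continuous on $X^N$.
We use two textbook facts.
\begin{enumerate}
\item[(F1)] \textit{If $F\subseteq X\times X$ is closed, then $\mu\mapsto(\mu\times\mu)(F)$ is
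upper semicontinuous on $P(X)$.} Indeed, $\mu_n\to\mu$ implies $\mu_n\times\mu_n\to\mu\times\mu$
\cite[Theorem 2.8]{Bi}, and then $\limsup_n(\mu_n\times\mu_n)(F)\leq(\mu\times\mu)(F)$ by the
Portmanteau Theorem \cite[Theorem 2.1]{Bi}.
\item[(F2)] \textit{The measures $\mu_x$, that is, the finitely supported probability measures
with rational weights, are dense in $P(X)$} (see \cite[\S 17.E]{Kechris}).
\end{enumerate}


\section{Meager relations and measures}

In this section $X$ is an arbitrary Polish space.
\begin{prop}
\label{p1} If $M\subseteq X\times X$ is meager, then $(\mu\times\mu)(M)=0$ for co-meager many
$\mu\in P(X)$.
\end{prop}
\begin{proof}
The set $M$ is covered by countably many closed nowhere dense sets. So it suffices to show that
for every closed nowhere dense $F\subseteq X\times X$ and every integer $k\geq 1$ the set
\[ U=\{\mu\in P(X): (\mu\times\mu)(F)<1/k\} \]
is open and dense. It is open by (F1).

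Let $V\subseteq P(X)$ be non-empty and open. By (F2), the open set $W=\{x\in X^N:\mu_x\in V\}$ is
non-empty for some $N$. We may take $N>k$, since repeating the whole list $x$ several times does
not change $\mu_x$. For $i\neq j$ the set $\{x\in X^N:(x_i,x_j)\in F\}$ is nowhere dense, being
$F\times X^{N-2}$ up to a permutation of the coordinates. These finitely many sets cannot cover
$W$, so there is $x\in W$ with $(x_i,x_j)\notin F$ whenever $i\neq j$. Then
\[ (\mu_x\times\mu_x)(F)=\frac{|\{(i,j):(x_i,x_j)\in F\}|}{N^2}\leq\frac{N}{N^2}<\frac{1}{k}, \]
and hence $\mu_x\in U\cap V$.
\end{proof}


\section{Translates of sets with meager difference set}

\begin{proof}[Proof of Theorem A]
The set
\[ M=\{(x,y)\in G\times G: x^{-1}y\in A^{-1}A\} \]
is meager, as it is the image of the meager set $G\times(A^{-1}A)$ under the homeomorphism
$(x,z)\mapsto(x,xz)$ of $G\times G$. By Proposition \ref{p1}, co-meager many $\mu\in P(G)$ satisfy
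$(\mu\times\mu)(M)=0$. Fix such a $\mu$ and let $g\in G$. The set $gA$ is universally measurable,
and $gA\times gA\subseteq M$ because $(ga)^{-1}(gb)=a^{-1}b$. Therefore
\[ \mu(gA)^2=(\mu\times\mu)(gA\times gA)\leq(\mu\times\mu)(M)=0. \]
Thus $\mu\in T_l(A)$, and $T_l(A)$ is co-meager.

The second assertion follows, since analytic sets are universally measurable
\cite[Theorem 21.10]{Kechris} and co-meager subsets of $P(G)$ are non-empty.
\end{proof}

The interior-point form of the theorem is deduced just as in \cite{Do}.
\begin{cor}[Dodos]
\label{c1} If an analytic subset $A$ of an uncountable Polish group is not generically left
Haar-null, then $1\in\inte(A^{-1}AA^{-1}A)$.
\end{cor}
\begin{proof}
The set $D=A^{-1}A$ is analytic, so it has the Baire property, and it is non-meager by Theorem A.
Pettis' Theorem \cite[Theorem 9.9]{Kechris} states that $1\in\inte(D^{-1}D)$ for every non-meager
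set $D$ with the Baire property. Finally, $D^{-1}=D$.
\end{proof}

\noindent \textbf{Two-sided translates.} By an example of S. Solecki, discussed in
\cite[\S 3]{Do}, one cannot replace $T_l(A)$ by $T(A)$ in Theorem A. Dodos showed that one can do
so for analytic $A$, provided that the set $[D]=\bigcup_{h\in G}h^{-1}Dh$ is meager for every
meager analytic $D\subseteq G$. Under these assumptions $[A^{-1}A]$ is meager, so his result is
covered by the following.
\begin{prop}
\label{p2} If $A$ is a universally measurable subset of a Polish group $G$ and $[A^{-1}A]$ is
meager, then $T(A)$ is co-meager.
\end{prop}
\begin{proof}
As above, the set $M'=\{(x,y):x^{-1}y\in[A^{-1}A]\}$ is meager. It contains $gAh\times gAh$ for
all $g,h\in G$, because $(gah)^{-1}(gbh)=h^{-1}a^{-1}bh$. Hence every $\mu$ with
$(\mu\times\mu)(M')=0$ belongs to $T(A)$, and Proposition \ref{p1} applies.
\end{proof}

\begin{rem}
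The measurability of $A$ is only a convenience. Let $A\subseteq G$ be any set with $A^{-1}A$
meager, and let $M$ and $\mu$ be as in the proof of Theorem A. By Fubini's Theorem there is a
$\mu$-null set $Z$ such that the section $M_x=xA^{-1}A$ is $\mu$-null for every $x\notin Z$. Given
$g\in G$, either $gA\subseteq Z$, or there is $x\in gA\setminus Z$ and then $gA\subseteq M_x$.
In both cases $gA$ is $\mu$-null.
\end{rem}


\end{document}
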